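\documentclass[aps,prl,twocolumn,footinbib]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CL}{\hat C_{\text{LQC}}}

\begin{document}

\title{A quantum reduction to Bianchi I models on arbitrarily refined graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the $\bar\mu$ dynamics of Bianchi I loop quantum cosmology from an $\mathbb R_{\text{Bohr}}$ quantisation of general relativity on cubic graphs of any size, keeping all six components of the spatial metric. The states solving our reduction constraints are precisely those of loop quantum cosmology. On them, the derivative-free part of every vertex constraint equals the Ashtekar--Wilson-Ewing operator, including its factor ordering. The complete constraint agrees with that operator on suitable normalisable states, up to an energy density of order $z^{-4/3}$, where $z$ is the mean cell volume in Planck units. This bound is uniform in the number of vertices. We also show that the underlying coarse graining is unique, and that the spatial derivative terms obstruct an exact reduction of this type on every cubic graph with more than one vertex.
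\end{abstract}

\maketitle

\section{Introduction}

The predictions of loop quantum cosmology (LQC) bear on loop quantum gravity (LQG) only as far as its dynamics can be recovered from a theory with local degrees of freedom. Many routes to this goal have been explored, see e.g. \cite{Engle, BEHM1, AC, DL, HL, Makinen, BMP}, and those which treat the dynamics on large graphs mostly give effective Hamiltonians. Exact statements about the constraint operator are rarer. Bodendorfer \cite{B1} obtained the Bianchi I dynamics of Ashtekar and Wilson-Ewing \cite{AWE1} from an $\mathbb R_{\text{Bohr}}$ gauge theory. That result holds for states with one vertex, in the diagonal metric gauge, and with the off-diagonal momenta removed from the Hamiltonian. In the isotropic case \cite{B2}, many vertices can be treated by neglecting spatial derivatives and giving all vertices the same wave function \cite{B3, BH}. The extension to Bianchi I was left open in \cite{B3}.

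A second exact result is the projection of \cite{AWE1}, see also \cite{BHM, BEHM2}, which turns Bianchi I into isotropic dynamics by summing over anisotropies. An analogous projection from a full theory was called for in \cite{AWE1, Engle, BEHM1}, and to our knowledge none has been constructed for the Bianchi I dynamics. We provide one here. Our strategy is to keep the quantisation method of \cite{B1}, to drop its gauge condition on the metric, and to sum over inhomogeneities at fixed \emph{geometric} means of the fluxes. This gives the exact identity \eqref{eq:Main} on every cubic graph, and the estimates \eqref{eq:EstA}--\eqref{eq:EstC} for the untruncated constraint. Triangular variables are familiar from strong coupling gravity and cosmological billiards \cite{Pilati, DHN}, and averaged logarithms from Hamiltonian cosmology \cite{BPZZ}. The way in which homogeneous variables scale with the number of cells was studied in \cite{MM}.

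\section{The triangular triad gauge}

On a $3$-torus $\Sigma$, we consider the densitised triad $E^a_i$ with $q = \det E > 0$, the extrinsic curvature $K^i_a$, and a massless scalar field $\phi$ with momentum $\Pi$. The brackets are $\{K^i_a(x), E^b_j(y)\} = \kappa\, \delta^b_a \delta^i_j \delta^{(3)}(x,y)$ with $\kappa = 8\pi G$. The rotation constraint states that $s_{ij} := E^a_i K^j_a$ is symmetric. We multiply the Hamiltonian constraint by $2\sqrt q$, as appropriate for the harmonic time of \cite{AWE1}, and obtain
\begin{align}
 C &= \Pi^2 + \kappa^{-1}\left(\tr s^2 - (\tr s)^2\right) + W, \nonumber\\
 W &:= -\kappa^{-1} q R + E^a_i E^b_i\, \partial_a\phi\, \partial_b \phi . \label{eq:C}
\end{align}

The diagonal metric gauge is not globally accessible on $\Sigma$, even at linear order. To remove a perturbation $\delta q_{12} = \omega(x^3)$ of the flat metric, one needs $\partial_1 N^2 + \partial_2 N^1 = -\omega$, and integrating over $x^1$ and $x^2$ shows that no periodic solution exists for $\omega \neq 0$. We therefore fix only the rotations. Let $B$ be the group of lower triangular $3\times 3$ matrices with positive diagonal. The matrix $E$, with row index $a$, factorises uniquely as $E = TO$ with $T \in B$ and $O \in \text{SO}(3)$. The gauge $E = T$ is thus available for every metric.

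Let $\epsilon_{ij}$ denote the matrix units. For $i \geq j$, the function $-s_{ij}/\kappa$ is the momentum associated with the vector field
\be
 X_{ij} f(T) := \tfrac{d}{dt}\big|_{t=0}\, f(T e^{t\epsilon_{ij}})
\ee
on $B$. The rotation constraint gives the other components of $s$, so that
\be
 C = \Pi^2 - \frac{2}{\kappa}\Big(\sum_{i<j} s_{ii}s_{jj} - \sum_{i>j} s_{ij}^2\Big) + W . \label{eq:CTri}
\ee
Nothing has been truncated so far.

As reduction constraints we choose, without summation,
\be
 \sqrt q K_a{}^b = 0 ~~(a>b), \quad \partial_c(\sqrt q K_a{}^a) = 0 = \partial_c \Pi . \label{eq:Red}
\ee
They hold for diagonal Bianchi I data. They are first class among themselves, since they generate the group of maps $T \mapsto uT$, $\phi \mapsto \phi + \xi$, where $u$ is $B$-valued and $\int \ln u_{aa} = 0 = \int \xi$. These maps multiply $T$ from the left, while the $s_{ij}$ generate multiplication from the right. Hence \eqref{eq:Red} commutes with $C - W$, and we will regularise so as to keep this property.

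\section{Quantum theory}

Let $\Gamma \subset \Sigma$ be a periodic cubic graph with $M = N_1N_2N_3$ vertices, in coordinates with unit lattice spacing. Following \cite{B1}, we quantise the holonomies $\exp(i\mu\int_e K^j)$, $\mu\in\mathbb R$, and the conjugate fluxes. An edge in direction $a$ carries one $\mathbb R_{\text{Bohr}}$ label for each $j \leq a$. The flux eigenvalues on the three edges leaving a vertex $v$ form a triangular matrix $T_v$. We keep the charge networks with all $T_v \in B$, which gives
\be
 \mathcal H_\Gamma = \ell^2(B^M)\otimes L^2(\mathbb R^M, d^M\phi).
\ee
The dense domain $\mathcal D$ consists of functions with finite support in $T$ and of Schwartz class in $\phi$. All operators below also act, by the same formulae, on functions which are arbitrary in $T$ and smooth in $\phi$. They depend only on the labels and the combinatorics of $\Gamma$. Diffeomorphisms isotopic to the identity are therefore implemented by passing to equivalence classes of graphs \cite{ALMMT} \footnote{Such a diffeomorphism which preserves $\Gamma$ lifts to an automorphism of the infinite cubic graph commuting with the periods, hence to a translation. Translations permute the $\hat C_v$ and leave the states \eqref{eq:Iota} invariant.}.

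We define the coarse variables
\be
 p_a := \frac{M}{N_a}\prod_v (T_v)_{aa}^{1/M}, \qquad \bar\phi := \frac1M\sum_v\phi_v , \label{eq:p}
\ee
together with $V := \sqrt{p_1p_2p_3}$ and $\nu := V/(2\pi \ell G\hbar)$. Here $\ell = \gamma\sqrt\Delta$ contains the Barbero--Immirzi parameter and the area gap. On homogeneous diagonal configurations, the $p_a$ are the areas of the three $2$-tori. In general, $V/M$ is the geometric mean of the cell volumes $\sqrt{\det T_v}$. Thus $V$ is a lower bound for the total volume, attained when all cells have equal volume.

We regularise \eqref{eq:CTri} by
\be
 s_{ij} \to L\sin(s_{ij}/L), \qquad L := V/(M\ell). \label{eq:Poly}
\ee
This is the $\bar\mu$ prescription, with the mean cell volume setting the scale. Formally $\hat s_{ij} = i\hbar\kappa X_{ij}$, so that $i\hat s_{ij}/L = -(4M/\nu)X_{ij}$. As in \cite{APS}, we define the exponentials by the flow $\Phi^\pm_{v,ij}$ of $(4M/\nu) X_{ij}$ at $v$ for time $\pm1$. It changes only $T_v$, and is given by
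\be
 T_v \mapsto T_v\, e^{t \epsilon_{ij}}, \quad t = \begin{cases} \pm 4M/\nu, & i>j,\\ 2M\ln(1\pm2/\nu), & i=j. \end{cases} \label{eq:Flow}
\ee
Indeed, for $i>j$ the diagonal of $T_v$ is unchanged. For $i=j$, we have $X_{ii}\nu = \nu/2M$, so that $\nu$ grows at the constant rate $2$ along the flow.

We set $h^\pm_{v,ij}\Psi := \Psi\circ\Phi^\pm_{v,ij}$, with $h^-_{v,ii}\Psi := 0$ where $\nu\leq2$. The map $\Phi^+$ is a bijection onto the domain of its inverse $\Phi^-$, so $h^\pm$ are mutually adjoint in $\ell^2$. The operators
\be
 S_{v,ij} := \frac{1}{2i}\sqrt\nu\,\big(h^-_{v,ij} - h^+_{v,ij}\big)\sqrt\nu
\ee
are therefore symmetric, and $\kappa\hbar S_{v,ij}/4M$ quantises \eqref{eq:Poly}. The vertex constraint is $\hat C_v := \hat C^0_v + W_v$, with
\begin{align}
 \hat C^0_v := &-\hbar^2\partial_{\phi_v}^2 \label{eq:C0}\\
 &- \frac{\pi G\hbar^2}{M^2}\Big(\frac12\sum_{i\neq j}S_{v,ii}S_{v,jj} - \sum_{i>j}S_{v,ij}^2\Big). \nonumber
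\end{align}
To define the multiplication operator $W_v$, let $D^\pm_a$ and $D_a$ be the one-sided and central differences. We write $R$ as a polynomial in $q^{ab}$ and the derivatives of $q_{ab} = \det T\,(TT^{\mathsf T})^{-1}_{ab}$. On $q_{ab}$, we replace $\partial_a^2$ by $D^+_aD^-_a$ and all other derivatives by central differences. On $\phi$, we use $D^+_a$. Then $W_v$ vanishes on homogeneous configurations and has degree two under a common rescaling of all $T_w$. It is a polynomial in the entries of $T_w$, the inverses of their diagonal entries, and differences of $\phi_w$, for a bounded number of neighbours $w$.

Each $\hat C_v$ is symmetric on $\mathcal D$, and it has the right classical limit. The flow parameter $4M/\nu = \hbar\kappa/L$ is of order $\hbar$. For smooth real $I$, the function $e^{-iI/\hbar}\hat C_v e^{iI/\hbar}$ thus tends, as $\hbar\to0$ at fixed $\ell$, to the lattice version of \eqref{eq:CTri} with \eqref{eq:Poly}, evaluated at the momenta $dI$.

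We now impose \eqref{eq:Red} in exponentiated form. On $\Gamma$, it generates the shifts $\phi_v\mapsto\phi_v+\xi_v$ with $\sum_v\xi_v=0$, and the left action of
\be
 \mathcal G := \Big\{u\in B^M : \prod_v (u_v)_{aa}=1,\ a = 1,2,3\Big\}.
\ee
Both act unitarily. They commute with every $\hat C^0_v$, because they preserve $\nu$ and commute with right multiplication. Each configuration has a unique decomposition
\be
 T_v = u_v\, d(p), \qquad \phi_v = \bar\phi+\xi_v, \label{eq:Split}
\ee
where $u\in\mathcal G$ and $d(p)$ is diagonal with entries $d_a = N_ap_a/M$. The solutions of the reduction constraints are therefore exactly the functions
\be
 (\iota\psi)(T,\phi) := \psi\big(p(T),\bar\phi\big). \label{eq:Iota}
\ee
Let $\mathbb P\Psi$ be the sum of $\Psi \in \mathcal D$ over $u$, integrated over $\xi$. By \eqref{eq:Split}, group averaging maps $\Psi$ to $\iota\mathbb P\Psi$ and induces the norm of $\mathbb P \Psi$ in $\ell^2(\mathbb R_+^3)\otimes L^2(\mathbb R)$. This is the Hilbert space $\mathcal H_{\text{LQC}}$ of \cite{AWE1}, restricted to non-degenerate triads.

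On that space, let $S_a$ be defined like $S_{v,aa}$, but with the shifts $p_a\mapsto(1\pm2/\nu)^2p_a$. The Bianchi I constraint of \cite{AWE1}, on the positive octant and with the treatment of small volumes in \cite{AWE2}, is
\be
 \CL = -\hbar^2\partial_{\bar\phi}^2 - \frac{\pi G\hbar^2}{2}\sum_{a\neq b}S_aS_b .
\ee
By \eqref{eq:p} and \eqref{eq:Flow}, $\Phi^\pm_{v,aa}$ multiplies $p_a$ by $(1\pm2/\nu)^2$ and fixes the other $p_b$, whatever the vertex and the configuration. The off-diagonal flows fix $p$. Consequently,
\begin{gather}
 S_{v,aa}\,\iota = \iota\, S_a, \qquad S_{v,ij}\,\iota = 0~~(i>j), \nonumber\\
 M\partial_{\phi_v}\iota = \iota\,\partial_{\bar\phi}. \nonumber
\end{gather}
Inserting this in \eqref{eq:C0}, and taking adjoints for the second equation, we conclude that \emph{on every cubic graph and at every vertex}
\be
 M^2\hat C^0_v\,\iota = \iota\,\CL, \qquad M^2\,\mathbb P\,\hat C^0_v = \CL\,\mathbb P . \label{eq:Main}
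\ee
The $M$ constraints $\hat C^0_v$ thus coincide on the reduced states, and their solutions there are exactly the LQC solutions. The off-diagonal momenta vanish as a consequence of the reduction. For an LQC solution $\psi$, the complete constraint gives $\hat C_v\iota\psi = W_v\iota\psi$, which is zero on all homogeneous configurations. For $M=1$, $W_v$ vanishes identically, and we recover the equivalence of \cite{B1} without the diagonal metric gauge.

The identity \eqref{eq:Main} is the last step of an exact block transformation. Let $N'_a$ divide $N_a$, so that each vertex $v'$ of a coarser graph $\Gamma'$ is a block of $m = M/M'$ vertices. Assign to it the mean of $\phi$ over the block and the diagonal matrix
\be
 (T'_{v'})_{aa} = \frac{mN'_a}{N_a}\prod_{v\in v'}(T_v)_{aa}^{1/m}.
\ee
This preserves $p$, and it turns the exponent $2M$ in \eqref{eq:Flow} into $2M'$. On functions of the block variables, $m^2\hat C^0_v$ therefore acts as $\hat C^0_{v'}$ without its off-diagonal terms, for $v \in v'$. The derivative-free diagonal dynamics keeps its form under coarse graining, also for inhomogeneous states.

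It remains to control $W_v$, which requires normalisable states. We set $G=\hbar=1$ and use \eqref{eq:Split} to write $\mathcal H_\Gamma = \mathcal H_{\text{LQC}}\otimes\ell^2(\mathcal G)\otimes L^2(d\xi)$. We factorise $u_v = n_ve^{\beta_v}$ with $n_v$ unipotent and $\beta_v$ diagonal, so that $r_v^2 := |n_v-1|^2+|\beta_v|^2+\xi_v^2$ measures the inhomogeneity at $v$. The errors to be estimated are
\be
 A_v := M^2\hat C_v-\CL\otimes1, \qquad \bar A := \frac1M\sum_vA_v .
\ee
Fix $z\geq8$ and $\sigma\geq1$. Let $\psi\neq0$ be of Schwartz class in $\bar\phi$ and supported on finitely many $p$, all with $\nu/M\geq z$ and $d_a/d_b\leq\sigma$. We will show that \emph{there is a unit vector $\chi$, depending on $\psi$, such that $\Psi=\psi\otimes\chi\in\mathcal D$ satisfies}
\begin{align}
 \|\bar A\Psi\| &\leq c\,z^{-4/3}\|\nu^2\psi\|, \label{eq:EstA}\\
 \langle\|A_v\Psi\|\rangle &\leq c\,z^{-2/3}\big(\|\nu^2\psi\|+\|\nu\partial_{\bar\phi}\psi\|\big), \label{eq:EstB}\\
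 \langle\|r_v\chi\|\rangle &\leq c\,z^{-1/3}. \label{eq:EstC}
\end{align}
Here $\langle\cdot\rangle$ is the root mean square over the vertices. \emph{The constants $c$ depend only on $\sigma$ and $\ell$, and not on the graph.}

We first prove these bounds with $\ell^2(\mathcal G)$ replaced by $L^2(\mathcal G,du)$, where $du=dn\,d\beta$ is the right Haar measure. Take the normalised Gaussian
\be
 \chi_0\propto\exp\Big(-\sum_v \frac{r_v^2}{4\delta^2}\Big), \qquad \delta := z^{-1/3},
\ee
and put $\eta := (z\delta)^{-1}=z^{-2/3}$. Under $|\chi_0|^2$, each coordinate is a centred Gaussian of variance at most $\delta^2$, which gives \eqref{eq:EstC}. In the variables \eqref{eq:Split}, the flows \eqref{eq:Flow} act on $u$ by right translations $e^Y$ which depend only on $p$. These are unitary, so that
\begin{align}
 \|(e^Y-1)\chi_0\| &\leq\|Y\chi_0\|, \nonumber\\
 \|(e^Y-1-Y)\chi_0\| &\leq\tfrac12\|Y^2\chi_0\| . \label{eq:Taylor}
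\end{align}
There are four kinds of terms in $A_v$.

(i) The product $S_{v,aa}S_{v,bb}$ is a sum of four terms. Each evaluates the state at $(p'',ue^{Y_v})$, with the same $p''$ and the same coefficient as in $S_aS_b$. The map $p\mapsto p''$ is injective, and the coefficient is at most $c\,\nu(p'')^2$. The generator has components
\be
 (Y_v)_w = (\delta_{vw}-1/M)(t\epsilon_{aa}+t'\epsilon_{bb}),
\ee
where $t$ and $t'$ are given by \eqref{eq:Flow} and do not depend on $v$. Since $p''$ lies in the support of $\psi$, all volumes involved obey $\nu\geq Mz-4\geq Mz/2$, whence $|t|,|t'|\leq16/z$. Thus $Y_v$ is a constant vector field in $\beta$ of length at most $c/z$, and $\|Y_v^k\chi_0\|\leq c\eta^k$ for $k=1,2$. By \eqref{eq:Taylor}, the contribution to $A_v$ is at most $c\eta\|\nu^2\psi\|$. Because $\sum_vY_v=0$, the contribution to $\bar A$ is at most $c\eta^2\|\nu^2\psi\|$.

(ii) For $i>j$, we have $S_{v,ij}^2=-\tfrac14\nu^2(e^Y-e^{-Y})^2$, where $Y$ generates right multiplication of $u_v$ by $\exp[(4M/\nu)(d_i/d_j)\epsilon_{ij}]$. Explicitly, $Y$ is $(4M/\nu)(d_i/d_j)e^{\beta_{v,i}-\beta_{v,j}}$ times one of $\partial_{21}+n_{32}\partial_{31}$, $\partial_{31}$ and $\partial_{32}$, acting on $n_v$. Gaussian moments give $\|Y^2\chi_0\|\leq c\eta^2$. As $\|(e^Y-e^{-Y})^2\chi_0\|\leq4\|Y^2\chi_0\|$, these terms contribute at most $c\eta^2\|\nu^2\psi\|$.

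(iii) We write $\partial_{\phi_v}=M^{-1}\partial_{\bar\phi}+\partial^\perp_v$, where $\partial_v^\perp$ differentiates $\xi$ along a vector of length at most one. Then
\be
 M^2\partial^2_{\phi_v}-\partial^2_{\bar\phi} = 2M\partial_{\bar\phi}\partial^\perp_v+M^2(\partial^\perp_v)^2 .
\ee
Since $M\leq\nu/z$, the two terms contribute at most $c\eta\|\nu\partial_{\bar\phi}\psi\|$ and $c\eta^2\|\nu^2\psi\|$. The first drops out of $\bar A$, as $\sum_v\partial^\perp_v=0$.

(iv) By its scaling, $M^2W_v$ equals $\nu^2(\nu/M)^{-2/3}$ times a polynomial in $n_w$, $e^{\pm\beta_w}$ and $\xi_w$. This polynomial involves boundedly many $w$, has coefficients bounded in terms of $\sigma$ and $\ell$, and vanishes at $u=1$, $\xi=0$. Gaussian moments bound the contribution to $A_v$ by $c\,\delta z^{-2/3}\|\nu^2\psi\|$. At a homogeneous configuration, the gradient of $\sum_vW_v$ is the same at every vertex. It vanishes along homogeneous directions, and is therefore zero. In $\bar A$ we may thus subtract the linear Taylor term from each $W_v$, which leaves at most $c\,\delta^2z^{-2/3}\|\nu^2\psi\|$.

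As $\eta^2=\delta^2z^{-2/3}=z^{-4/3}$, adding (i)--(iv) gives \eqref{eq:EstA} and \eqref{eq:EstB} for $\Psi_0 := \psi\otimes\chi_0$.

To return to $\ell^2(\mathcal G)$, we sample $\chi_0$ on a finite set. For finite $F\subset\mathcal G$ and $g\in\mathcal G$, let $\chi_g := 1_{gF}\,\chi_0$ and $\Psi_g := \psi\otimes\chi_g \in \mathcal D$. Right invariance gives, for any function $f$,
\be
 \int dg\sum_{u\in gF}|f(u)|^2=|F|\int du\,|f(u)|^2 . \label{eq:Sample}
\ee
Let $O$ be one of $\bar A$, $A_v$ and $r_v$. Since $\psi$ has finite support, $O\Psi_0=\sum_\theta f_\theta$ is a finite sum, in which the square integrable function $f_\theta$ collects the terms with $\chi_0$ evaluated at $u\theta$. Then
\be
 O\Psi_g=1_{gF}\,O\Psi_0+\sum_\theta\big(1_{gF\theta^{-1}}-1_{gF}\big)f_\theta ,
\ee
and \eqref{eq:Sample} yields
\begin{align}
 \Big(\frac1{|F|}\int dg\,&\|O\Psi_g\|^2\Big)^{1/2} \leq\|O\Psi_0\| \nonumber\\
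 &+\sum_\theta\Big(\frac{|F\theta^{-1}\triangle F|}{|F|}\Big)^{1/2}\|f_\theta\| . \label{eq:Folner}
\end{align}
The group $\mathcal G$ is solvable, hence amenable as a discrete group. By F{\o}lner's theorem \cite{Folner}, $F$ can be chosen such that $|F\theta^{-1}\triangle F|/|F|$ is arbitrarily small for any finite set of $\theta$.

Now divide each of the left-hand sides of \eqref{eq:EstA}--\eqref{eq:EstC} by twice the bound just proved for $\chi_0$, and let $Z(\chi)$ be the sum of the three squares. We have $Z(\chi_0)\leq3/4$. For suitable $F$, \eqref{eq:Folner} and \eqref{eq:Sample} give
\be
 \int dg\,Z(\chi_g)<|F|=\int dg\,\|\chi_g\|^2 .
\ee
Hence $Z(\chi_g)<\|\chi_g\|^2$ for some $g$. Normalising this $\chi_g$ proves \eqref{eq:EstA}--\eqref{eq:EstC} in $\mathcal H_\Gamma$, with doubled constants.

For homogeneous data, $M^2C_v$ is $2V^2$ times an energy density. The error in \eqref{eq:EstA} therefore corresponds to an energy density of order $z^{-4/3}$. This is the order expected from the zero-point energy of modes cut off at the cell size.

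\section{Comments}

One might have expected total fluxes in place of the geometric means \eqref{eq:p}, and the volume of the individual cell in \eqref{eq:Poly}. Neither is compatible with an exact reduction, as the classical limit of \eqref{eq:Main} already shows. Consider diagonal configurations, with coordinates $x_v=(\ln (T_v)_{aa},\phi_v)\in\mathbb R^4$. Let $y:(\mathbb R^4)^M\to\mathbb R^4$ be any smooth candidate for $(\ln d_a,\bar\phi)$ which is invariant under lattice translations and obeys $y(x,\dots,x)=x$. In \eqref{eq:Poly}, allow arbitrary positive functions $L_{v,a}$ of the configuration for the three $s_{aa}(v)$. With $J_v := \partial y/\partial x_v$, suppose that for all configurations, all vertices and all coarse momenta $k$
\be
 C^0_v(x,J_v^{\mathsf T}k)=\rho_v(x)\,C_{\text{LQC}}(y(x),k), \label{eq:Descent}
\ee
where $\rho_v>0$ is a change of lapse, and $C_{\text{LQC}}$ is the classical constraint regularised with $V/\ell$ in place of $L$.

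The part of \eqref{eq:Descent} quadratic in $k$ says that $J_v$ is conformal for the Lorentzian form $\Pi^2-(2/\kappa)\sum_{a<b}s_{aa}s_{bb}$. By Liouville's theorem \cite{KR}, the conformal factor of a smooth conformal map of a Minkowski space of dimension at least three is the inverse square of a polynomial $a\,x\cdot x+b\cdot x+a'$ with $b\cdot b=4aa'$. Such a polynomial has zeros unless it is constant. Since $y$ is defined everywhere, it is affine in each $x_v$ separately.

Along a straight line in $x_w$, $w \neq v$, we thus have $J_v(t)=J_v(0)(1+tA)$, with $1+tA$ conformal and invertible for all real $t$. Expanding in $t$ gives $A=\alpha+\Omega$, with $\alpha \in \mathbb R$, $\Omega$ antisymmetric, and $\Omega x\cdot\Omega x=\lambda\,x\cdot x$ for some constant $\lambda$. For timelike $x$, the vector $\Omega x$ is orthogonal to $x$, hence spacelike or zero, so $\lambda\leq0$. If $\lambda<0$, $\Omega$ would map a three-dimensional spacelike subspace onto a negative definite one, which is impossible. So $\lambda=0$, $\Omega$ annihilates all timelike vectors, and $\Omega=0$. Invertibility then forces $\alpha=0$.

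All $J_v$ are therefore constant. Translation invariance and $y(x,\dots,x)=x$ give $J_v=1/M$, which is \eqref{eq:p}, and $\rho_v=M^{-2}$. Comparing the coefficients of $k_a^3k_b$ in \eqref{eq:Descent} finally gives $L_{v,a}=V/(M\ell)$. We conclude that \emph{condition \eqref{eq:Descent} forces both the geometric mean and the regularisation \eqref{eq:Poly} of the diagonal momenta.}

One may also ask whether the term $W_v$ could be included exactly by using an embedding $\psi\mapsto e^{iI/\hbar}\,\psi\circ y$. Here $y$ is arbitrary, and $I$ is a smooth real phase which is stationary at homogeneous configurations, both independent of $\hbar$. If this map intertwined the complete constraints with $\CL$ up to lapses, then taking $\psi=1$ and $\hbar\to0$ would give $\sum_vC_v(\,\cdot\,,dI)=0$. We expand this equation to second order in the deviation $\zeta$ from $T_v=1$, $\phi_v=0$, and find
\be
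 Q(I''\zeta)+W^{(2)}(\zeta)=0 . \label{eq:HJ}
\ee
Here $I''$ is the Hessian of $I$, and $W^{(2)}$ is the quadratic term of $\sum_vW_v$. The kinetic form $Q$ is Lorentzian at each vertex, so it has exactly $M$ negative directions.

Suppose that $M>1$, say $N_3\geq2$. Perturb the metric by a trace-free $2\times2$ block $e(x^3)$ in the $12$-plane. Then $R=\tr(e\,D_3^+D_3^-e)+\frac34\tr(D_3e)^2+O(e^3)$. Summing by parts and using $\sum_v|D_3e|^2\leq\sum_v|D_3^+e|^2$, we obtain
\be
 W^{(2)}\geq\sum_v\Big(\frac{|D_3^+e|^2}{4\kappa}+\sum_a(D^+_a\phi)^2\Big).
\ee
This is positive definite on the perturbations $(e,\phi)$ with zero mean, a space of dimension $2(N_3-1)+M-1>M$. By \eqref{eq:HJ}, $I''$ would map this space injectively to one on which $Q$ is negative definite, a contradiction. \emph{The single vertex of \cite{B1} is thus the only cubic graph on which such an embedding is exact for the complete constraint.}

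Several limitations should be kept in mind. As in \cite{B1}, the gauge group is Abelian and the Hamiltonian preserves the graph. The holonomy labels involve one global quantity, the mean cell volume, as \eqref{eq:Descent} requires. Spatial diffeomorphisms are implemented only through equivalence classes of graphs, and we make no claim about the algebra of the $\hat C_v$ or their self-adjointness. Finally, \eqref{eq:EstA} and \eqref{eq:EstB} concern the constraint operators at bounded anisotropy, and do not control evolution over long times.

\section{Conclusion}

We have extended the quantum reduction of \cite{B1} from one vertex to cubic graphs of any size, and from diagonal to general metrics. The reduced Hilbert space is that of Bianchi I LQC on every such graph. The derivative-free dynamics projects exactly onto the $\bar\mu$ dynamics of \cite{AWE1}, through a coarse graining which this requirement determines uniquely. The spatial derivative terms prevent an exact statement of the same type for the complete constraint, but their effect is bounded in norm, uniformly in the number of vertices. Natural next steps are to turn this bound into one on physical evolution, and to look for an analogous projection in the SU$(2)$ theory.

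\end{document}
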